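\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Coh}{Coh}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
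\newcommand{\Xtri}{X_{\mathrm{tri}}(\overline{r})}

\title{Singularities of the trianguline variety and its local models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the irreducible components of the fiber product of the Grothendieck--Springer resolution with a parabolic version of it.
They are the local models of the trianguline variety.
Wu asked whether they are normal and Cohen--Macaulay, and we prove that they are.
Hence the trianguline variety is normal and Cohen--Macaulay at every generic point with integral weights, regular or not.
At every generic de Rham point, we also compute the dimension of the tangent space and decide whether the local ring is Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}
The trianguline variety is the counterpart of an eigenvariety in the theory of local Galois representations.
Its local geometry governs questions on $p$-adic automorphic forms such as classicality and the existence of companion forms.

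Breuil--Hellmann--Schraen~\cite{BHS} showed that, at a generic point with regular integral weights, it has the same singularities as a component $X_{B,w}$ of the fiber square of the Grothendieck--Springer resolution.
This component is Cohen--Macaulay by Bezrukavnikov--Riche~\cite{BR} and normal by~\cite{BHS}.
Wu~\cite{Wu} removed the regularity of the weights.
The local model is then a parabolic analogue $X_{P,w}$.
He proved that it is unibranch at the relevant points, and he left open the problem of whether it is normal or Cohen--Macaulay~\cite[\S 1.2]{Wu}.

The finer structure was not known even for regular weights.
An upper bound for the dimension of the tangent space at a crystalline point is given in~\cite[Proposition~4.1.5]{BHS}.
Mowlavi~\cite{Mow} proved that the bound is attained when two Weyl group elements attached to the point form a \emph{good pair}, and the other pairs remained open.
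For $\GL_3$, Hellmann--Hernandez--Schraen~\cite{HHS} found points which are not Gorenstein and related them to non-classical eigenforms with classical eigenvalues.
Here we solve Wu's problem, and we determine the tangent spaces and the Gorenstein property at all generic de Rham points.

To give the statements, let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero.
Take a maximal torus $H$, a Borel subgroup $B$ and a parabolic subgroup $P$ with $H\subset B\subset P$, and write $\fg,\fh,\fb,\fp$ for the Lie algebras.
Let $W$ and $W_P$ be the Weyl groups of $G$ and $P$.
Put
\[
X_P=\{(\psi,g_1B,g_2P)\in\fg\times G/B\times G/P\mid \psi\in\Ad(g_1)\fb\cap\Ad(g_2)\fp\}.
\]
For $w\in W/W_P$, let $X_{P,w}$ be the reduced closure of the locus where the two flags have relative position $w$.
We identify $W/W_P$ with the set of $H$-fixed points of $G/P$.
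Let $S_w$ be the closure of $C_w=BwP/P$ and put $\ell(w)=\dim S_w$.
We regard $\partial S_w=S_w\setminus C_w$ as a reduced divisor.

For $v\le w$ in the Bruhat order of $W/W_P$, let $\Gamma(v,w)$ be the space of maps $\chi\colon[v,w]\to\fh^*$ such that
\[
\chi(w)=0,\qquad \chi(u)-\chi(s_\alpha u)\in k\alpha\quad\text{for all roots $\alpha$ with $u,s_\alpha u\in[v,w]$}.
\]
These are the degree one relations of Goresky--Kottwitz--MacPherson~\cite{GKM}, imposed only on the interval.
Put
\[
E(v,w)=\{\chi(v)\mid\chi\in\Gamma(v,w)\}\subset\fh^*.
\]

\begin{Theorem}[Theorem~\ref{thm:CM}, Theorem~\ref{thm:tangent}, Theorem~\ref{thm:Gorenstein}]\label{thm:main}
Let $w\in W/W_P$.
\begin{enumerate}
\item The variety $X_{P,w}$ is normal and Cohen--Macaulay.
\item Let $z=(0,g_1B,g_2P)\in X_{P,w}$ and let $v\le w$ be the relative position of the flags. Then
\[
\dim T_zX_{P,w}-\dim X_{P,w}=\dim T_vS_w-\ell(v)-\dim E(v,w).
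\]
\item The variety $X_{P,w}$ is Gorenstein at $z$ if and only if $\partial S_w$ is Cartier at $v$ and has degree one on every $H$-stable curve joining $w$ to another element of $[v,w]$.
\end{enumerate}
\end{Theorem}

Through the local models we get the following theorem.
Its terminology is recalled in Section~\ref{sec:tri}.

\begin{Theorem}[Section~\ref{sec:tri}]\label{thm:main tri}
Let $x=(r,\delta)$ be a point of the trianguline variety $\Xtri$ such that $\delta$ is generic and locally algebraic.
\begin{enumerate}
\item The space $\Xtri$ is normal and Cohen--Macaulay at $x$.
\item Assume that $r$ is de Rham and let $v\le w$ be the elements attached to $x$. Then
\[
\dim T_x\Xtri=\dim\Xtri+\dim T_vS_w-\ell(v)-\dim E(v,w),
\]
and $\Xtri$ is Gorenstein at $x$ if and only if the condition in Theorem~\ref{thm:main} (3) holds.
\item Assume moreover that the weights are regular and that $w$ is the longest element $w_0$. Then $\Xtri$ is Gorenstein at $x$ if and only if it is smooth at $x$, if and only if $w_0v$ is a product of distinct simple reflections.
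\end{enumerate}
\end{Theorem}

For $P=B$ we have $E(v,w)\supset\Imm(wv^{-1}-1)$, and the bound of~\cite{BHS} is our formula with $E(v,w)$ replaced by this subspace.
Mowlavi asked whether the bound is strict for pairs which are not good.
It is strict for some of them and not for others (Remark~\ref{rem:examples}).
He also asked whether \cite[Conjecture~2.3.7]{BHS} fails for all such pairs, and we show that it does (Remark~\ref{rem:good}).
In Theorem~\ref{thm:main tri} (3), the smoothness criterion is already contained in~\cite{BHS,Mow}; the new part is the Gorenstein property.

The paper is arranged as follows.
Section~\ref{sec:prelim} describes the boundary divisors of the local model.
In Section~\ref{sec:braid} we prove normality and the Cohen--Macaulay property, using the braid group action of~\cite{BR} and Bezrukavnikov's exotic sheaves.
Section~\ref{sec:Cartier} identifies $\Gamma(v,w)$ with a space of Cartier divisors.
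This is applied to tangent spaces in Section~\ref{sec:tangent} and to the Gorenstein property in Section~\ref{sec:Gorenstein}.
Theorem~\ref{thm:main tri} is deduced in Section~\ref{sec:tri}.

\section{Preliminaries}\label{sec:prelim}
The center of $\fg$ splits off from $X_{P,w}$ as a direct factor, and $E(v,w)$ lies in the span of the roots.
So until Section~\ref{sec:tri} we assume that $G$ is semisimple and simply connected.
The positive roots are those of $B$.
Let $N$ be the unipotent radical of $B$, $\fn$ its Lie algebra and $\kappa\colon\fb\to\fh$ the projection.
For $\lambda\in\fh^*$ and $\psi\in\fb$, we write $\lambda(\psi)$ for $\lambda(\kappa(\psi))$.

We use the following standard facts.
Schubert varieties are normal and Cohen--Macaulay~\cite[Chapter~3]{BK}.
Let $N_P^-$ be the unipotent radical of the parabolic subgroup opposite to $P$, and put $U_v=vN_P^-P/P$.
This affine open set is contracted to $v$ by a cocharacter of $H$, and it meets $C_u$ if and only if $v\le u$.
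With $N^v=N\cap vN_P^-v^{-1}$ and the opposite Borel subgroup $B^-$, the action gives $N^v\simeq C_v$ and
\begin{equation}\label{eq:slice}
N^v\times(S_w\cap B^-v)\simeq S_w\cap U_v.
\end{equation}
Suppose that a torus acts on a normal affine variety and that one of its cocharacters contracts the variety to a point $o$.
Then units and invariant functions are constant.
By the graded Nakayama lemma, a stable divisor which is Cartier at $o$ is the divisor of a rational eigenfunction.

A \emph{path} from $v$ to $w$ is a sequence $v=u_0<u_1<\dots<u_m=w$ such that $u_j=s_{\beta_j}u_{j-1}$ for positive roots $\beta_j$.
We call the $\beta_j$ its labels.
If $v\le w$, there is a path with $m=\ell(w)-\ell(v)$.

For $y\in G/P$, let $\fb_y$ be the Lie algebra of its stabilizer $B_y$ in $B$.
Then $\kappa(\fb_y)=\fh$.
Put
\[
V_w=\{(\psi,y)\in\fb\times C_w\mid\psi\in\fb_y\}
\]
and let $Y_w$ be its closure in $\fb\times G/P$.
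Then $X_{P,w}=G\times^BY_w$, which is locally the product of $Y_w$ and an open subset of $G/B$.
The set $V_w$ is open in $Y_w$ and is a vector bundle over $C_w$.
It is isomorphic to $N^w\times\fb_w$, an affine space of dimension $\dim\fb$.
Let $q\colon Y_w\to\fb$ be the projection.
The set of weights of $\fb/\fb_w$ is
\[
I(w)=\{\alpha>0\mid s_\alpha w<w\}.
\]
For $\alpha\in I(w)$, let $D_{w,\alpha}$ be the closure of $\{(\psi,y)\in V_{s_\alpha w}\mid\alpha(\psi)=0\}$.
It is irreducible of dimension $\dim\fb-1$, and its image in $\fh$ is $\Ker\alpha$.

Let $\alpha>0$ and $u<s_\alpha u$.
Take an $\mathfrak{sl}_2$-triple $(e_\alpha,\alpha^\vee,f_\alpha)$ and put $c_{u,\alpha}(t)=\exp(tf_\alpha)u$.
The closure of this curve is the $H$-stable curve joining $u$ and $s_\alpha u$.
We have $e_\alpha\in\fb_u$, and $c_{u,\alpha}(t)\in C_{s_\alpha u}$ for $t\ne0$.
A calculation in $\mathrm{SL}_2$ gives
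\begin{equation}\label{eq:sl2}
h-t^{-1}\alpha(h)e_\alpha\in\fb_{c_{u,\alpha}(t)}\qquad(h\in\fh,\ t\ne0).
\end{equation}
Hence for $h\in\Ker\alpha$ we get a curve
\begin{equation}\label{eq:curve}
t\mapsto\bigl(h-\tfrac{t}{2}\alpha^\vee+e_\alpha,\ c_{u,\alpha}(t)\bigr)
\end{equation}
in $Y_{s_\alpha u}$.
It passes through $(h+e_\alpha,u)$, and the function $\alpha$ restricts to $-t$ on it.

\begin{Lemma}\label{lem:boundary}
Let $w\in W/W_P$.
\begin{enumerate}
\item Over the set of $\psi$ with $\kappa(\psi)$ regular, $Y_w$ coincides with $V_w$ and $q$ is an isomorphism.
\item For $\alpha\in I(w)$, the union of the $B$-orbits of the points $(h+e_\alpha,s_\alpha w)$, $h\in\Ker\alpha$, is dense in $D_{w,\alpha}$.
\item The irreducible components of $Y_w\setminus V_w$ are the $D_{w,\alpha}$ for $\alpha\in I(w)$.
\item The variety $Y_w$ is regular at the generic point of $D_{w,\alpha}$, with uniformizer $\alpha$. A nowhere vanishing top form on $V_w$ has divisor $-\sum_{\alpha\in I(w)}D_{w,\alpha}$.
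\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The map $(n,h)\mapsto\Ad(n)h$ is an isomorphism $N\times\fh^{\mathrm{reg}}\simeq\kappa^{-1}(\fh^{\mathrm{reg}})$, and the zeros on $G/P$ of a regular $h$ are the $H$-fixed points.
So over this open set $V_w$ is the graph of the morphism $\Ad(n)h\mapsto nw$, which is closed.

(2) Put $u=s_\alpha w$.
Take $h\in\Ker\alpha$ such that $\beta(h)\neq0$ for all positive roots $\beta\ne\alpha$.
Then $\ad(h+e_\alpha)$ is invertible on the sum of the root spaces of $\fb_u$ other than $ke_\alpha$, and it maps $\fh$ onto $ke_\alpha$.
Hence the action map $B_u\times(\Ker\alpha+e_\alpha)\to\{\psi\in\fb_u\mid\alpha(\psi)=0\}$ has surjective differential at $(1,h+e_\alpha)$.
This gives (2).
The same argument with $B$ in place of $B_u$ shows that $q(D_{w,\alpha})$ is dense in the hyperplane $\{\alpha=0\}$ of $\fb$.

(3) By (2) and \eqref{eq:curve}, we have $D_{w,\alpha}\subset Y_w\setminus V_w$.
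Conversely, let $D$ be a component of $Y_w\setminus V_w$.
It has codimension one because $V_w$ is affine.
Its generic point lies in $V_u$ for some $u<w$.
Take a dominant weight $\lambda$ with stabilizer $W_P$ and embed $G/P$ in the projective space of the simple module with highest weight $\lambda$.
For $(\psi,y)\in Y_w$, the element $\psi$ acts on the line $y$ by a scalar, which is a regular function on $Y_w$.
It is $(w\lambda)(\psi)$ on $V_w$ and $(u\lambda)(\psi)$ on $V_u\cap Y_w$.
So the nonzero linear form $w\lambda-u\lambda$ vanishes on $D$.
Its zero set in $V_u$ is irreducible of dimension $\dim D$, hence is equal to $D\cap V_u$.
Thus the image of $D$ in $\fh$ is $\Ker(w\lambda-u\lambda)$.
By (1), this is $\Ker\alpha$ for a positive root $\alpha$.
Since $u\lambda$ and $w\lambda$ have the same length, we get $u\lambda=s_\alpha w\lambda$.
Therefore $u=s_\alpha w$ and $D=D_{w,\alpha}$.

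(4) The local ring of $Y_w$ at $D_{w,\alpha}$ dominates the discrete valuation ring of $\fb$ at $\{\alpha=0\}$ and has the same field of fractions.
So the two rings are equal.
On $V_w\simeq N^w\times\fb_w$, the map $q$ is $(n,\psi)\mapsto\Ad(n)\psi$.
Up to a constant, its Jacobian is $\det(\ad\psi|_{\fb/\fb_w})=\prod_{\alpha\in I(w)}\alpha(\psi)$.
Hence a nowhere vanishing top form on $V_w$ is a constant multiple of $q^*(d\psi)/\prod_{\alpha\in I(w)}\alpha$, where $d\psi$ is a volume form on $\fb$.
This has a simple pole along each $D_{w,\alpha}$.
\end{proof}

\begin{Proposition}\label{prop:path}
A point $(\psi,y)\in V_v$ belongs to $Y_w$ if and only if there is a path from $v$ to $w$ all of whose labels vanish at $\psi$.
\end{Proposition}
\begin{proof}
Suppose that the point belongs to $Y_w$ and that $v\ne w$.
By Lemma~\ref{lem:boundary} (3), it belongs to some $D_{w,\alpha}$.
So it belongs to $Y_{s_\alpha w}$ and $\alpha(\psi)=0$.
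We get a path by induction on $\ell(w)$.

For the converse, it suffices to prove that $Y_u\cap\{\alpha=0\}\subset Y_{s_\alpha u}$ if $\alpha>0$ and $u<s_\alpha u$.
The left hand side has pure codimension one in $Y_u$.
It contains no $D_{u,\beta}$, since $\alpha\notin I(u)$.
Hence it is the closure of its intersection with $V_u$, namely $D_{s_\alpha u,\alpha}$.
\end{proof}

\begin{Remark}\label{rem:good}
Let $P=B$ and $v\le w$.
Conjecture~2.3.7 of~\cite{BHS} asserts that $Y_w\cap V_v$ is the set of $(\psi,y)\in V_v$ such that $\kappa(\psi)$ is fixed by $wv^{-1}$.
The pair $(v,w)$ is called good if some path from $v$ to $w$ has all its labels in $\Imm(wv^{-1}-1)$.
Mowlavi~\cite{Mow} proved the conjecture for good pairs and disproved it for an infinite family of other pairs.
By Proposition~\ref{prop:path}, it holds exactly for good pairs.
Indeed, the common kernel of the labels of any path is fixed by $wv^{-1}$, and a vector space over $k$ is not a finite union of proper subspaces.
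\end{Remark}

\section{Braid group action}\label{sec:braid}
In this section $w$ denotes an element of $W$ and $X_w=X_{B,w}$.
Put $\tg=G\times^B\fb$ and $\tN=G\times^B\fn$, and let $i\colon\tN\to\tg$ be the inclusion.
Both varieties have trivial canonical bundle.
The two projections $\pr_1,\pr_2\colon X_w\to\tg$ are projective, and they are birational by Lemma~\ref{lem:boundary} (1) and symmetry.
Define an endofunctor of $D^b\Coh(\tg)$ by $F_w=R\pr_{1*}L\pr_2^*$.

We need two known results.
The normality in the first one is \cite[Theorem~2.3.6]{BHS}, and the rest is in \cite[Section~1 and Theorem~2.2.1]{BR}.

\begin{Theorem}\label{thm:BR}
\begin{enumerate}
\item The variety $X_w$ is normal and Cohen--Macaulay.
\item The functor $F_w$ is an equivalence, and $F_w\simeq F_{s_1}\cdots F_{s_l}$ for a reduced expression $w=s_1\cdots s_l$.
\item For a simple reflection $s$, the structure sheaf of $X_s\cap(\tN\times\tN)$ is the Fourier--Mukai kernel of an auto-equivalence $F_s'$ of $D^b\Coh(\tN)$, and $i_*F_s'\simeq F_si_*$.
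\end{enumerate}
\end{Theorem}

Taking left adjoints in (3), we get
\begin{equation}\label{eq:restrict}
Li^*\circ F_s^{\pm1}\simeq(F_s')^{\pm1}\circ Li^*.
\end{equation}
The functor $F_s'$ is also an auto-equivalence of $\cD=D^b\Coh^G(\tN)$, and it commutes with tensoring by $G$-modules.
For a weight $\lambda$, let $\cO(\lambda)$ be the line bundle $G\times^Bk_{-\lambda}$ on $G/B$, or its pull-back to $\tg$ or $\tN$.
It is globally generated if $\lambda$ is dominant.

The second result concerns the standard and costandard exotic sheaves of~\cite{Bez}.
We take it from~\cite{MR} and forget the grading: (1) and (2) are in \S\S 2.3--2.5, (3)--(5) are in Section~3, and (6) is in Section~4 (see also \S 1.3 there).
Statement (6) is also proved in~\cite{AR}.

\begin{Theorem}\label{thm:exotic}
There are objects $\Delta^\lambda,\nabla^\lambda\in\cD$ indexed by the weights, and on each coset of the root lattice an order $\le'$ isomorphic to that of $\mathbb{Z}_{\ge0}$, with the following properties.
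\begin{enumerate}
\item The objects $\nabla^\mu$ with $\mu<'\lambda$ and the objects $\cO(\mu)$ with $\mu<'\lambda$ generate the same triangulated subcategory $\cD_{<\lambda}$. If $\lambda$ is dominant, every weight $\mu\ne\lambda$ of the simple module with highest weight $\lambda$ satisfies $\mu<'\lambda$.
\item We have $\Hom^\bullet(\nabla^\lambda,\nabla^\lambda)=k$ and $\Hom^\bullet(\cD_{<\lambda},\nabla^\lambda)=0$. The space $\Hom^n(\Delta^\lambda,\nabla^\mu)$ is $k$ if $\lambda=\mu$ and $n=0$, and is zero otherwise.
\item If $\lambda$ is dominant, then $\nabla^\lambda\simeq\cO(\lambda)$. If $\alpha$ is a simple root, $s=s_\alpha$ and $\langle\lambda,\alpha^\vee\rangle\ge0$, then $(F_s')^{-1}\nabla^\lambda\simeq\nabla^{s\lambda}$.
\item Let $\lambda^-$ be the antidominant element of $W\lambda$. Then $\Delta^\lambda$ is obtained from $\cO(\lambda^-)$ by applying a sequence of functors $(F_s')^{\pm1}$.
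\item For $M\in\cD$ there are an object $M'$ and distinguished triangles
\[
M'\to F_s'M\to M\xrightarrow{+1},\qquad M\to(F_s')^{-1}M\to M'\xrightarrow{+1}.
\]
\item Each $\nabla^\lambda$ is a coherent sheaf in degree zero.
\end{enumerate}
\end{Theorem}

Let $\cP$ be the smallest strictly full subcategory of $\cD$ which is closed under extensions and contains $0$ and all $\nabla^\lambda[n]$ with $n\ge0$.
By (6), objects of $\cP$ have no cohomology sheaves in positive degrees.
The next lemma is a form of the right exactness of positive braids, an idea from~\cite{BM}.

\begin{Lemma}\label{lem:stable}
We have $F_s'(\cP)\subset\cP$.
\end{Lemma}
\begin{proof}
It suffices to consider $F_s'\nabla^\lambda$.
Write $s=s_\alpha$.
If $\langle\lambda,\alpha^\vee\rangle\le0$, this object is $\nabla^{s\lambda}$ by Theorem~\ref{thm:exotic} (3).
Otherwise $(F_s')^{-1}\nabla^\lambda\simeq\nabla^{s\lambda}$.
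Then by Theorem~\ref{thm:exotic} (5), $F_s'\nabla^\lambda$ is a successive extension of $\nabla^{s\lambda}$, $\nabla^\lambda[1]$ and $\nabla^\lambda$.
\end{proof}

For a dominant weight $\lambda$, put $\mathsf{V}_\lambda=H^0(G/B,\cO(\lambda))$ and define a vector bundle $\cK_\lambda$ by
\begin{equation}\label{eq:K}
0\to\cK_\lambda\to \mathsf{V}_\lambda\otimes\cO\to\cO(\lambda)\to0.
\end{equation}
We use the same symbol for its pull-backs to $\tg$ and $\tN$.
The following is a variant of the known fact that $\mathsf{V}_\lambda\otimes\cO_{\tN}$ is a tilting exotic sheaf~\cite[Section~4]{MR}.

\begin{Lemma}\label{lem:K}
We have $\cK_\lambda\in\cP$.
\end{Lemma}
\begin{proof}
First we prove that $M=\cK_\lambda$ satisfies
\begin{equation}\label{eq:criterion}
\Hom^n(\Delta^\nu,M)=0\quad\text{for all $\nu$ and all $n>0$.}
\end{equation}
The bundle $\cK_\lambda$ is filtered by line bundles $\cO(\mu)$, where $\mu\ne\lambda$ runs over weights of the simple module with highest weight $\lambda$.
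So $\cK_\lambda\in\cD_{<\lambda}$, and $\Hom^\bullet(\Delta^\lambda,\cK_\lambda)=0$.
Let $\nu\ne\lambda$.
Then $\Hom^\bullet(\Delta^\nu,\cO(\lambda))=0$.
Since $F_s'\cO\simeq\cO$, Theorem~\ref{thm:exotic} (4) gives
\[
\Hom^n(\Delta^\nu,\cK_\lambda)\simeq\Hom^n(\Delta^\nu,\mathsf{V}_\lambda\otimes\cO)\simeq\bigl(\mathsf{V}_\lambda\otimes H^n(\tN,\cO(-\nu^-))\bigr)^G.
\]
Line bundles on $\tN$ with dominant weight have no higher cohomology~\cite{Broer}.
Hence we get \eqref{eq:criterion}.

Now let $M$ be any object satisfying \eqref{eq:criterion} in the subcategory generated by $\cD_{<\nu}$ and $\nabla^\nu$.
We prove $M\in\cP$ by induction on $\nu$.
By Theorem~\ref{thm:exotic} (2), there is a distinguished triangle $M_1\to M\to M_2\xrightarrow{+1}$ such that $M_1\in\cD_{<\nu}$ and $M_2$ is a direct sum of objects $\nabla^\nu[j]$.
We have $\Hom^\bullet(\Delta^\nu,M_1)=0$, so \eqref{eq:criterion} shows that only $j\ge0$ occur.
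For $\mu\ne\nu$, we have $\Hom^\bullet(\Delta^\mu,M_1)\simeq\Hom^\bullet(\Delta^\mu,M)$.
So $M_1$ satisfies \eqref{eq:criterion} and belongs to $\cP$ by induction.
Hence $M\in\cP$.
\end{proof}

\begin{Lemma}\label{lem:Nakayama}
Let $M\in D^b\Coh(\tg)$ be equivariant for the dilation of $\fb$.
If $Li^*M$ has no cohomology in positive degrees, then neither has $M$.
\end{Lemma}
\begin{proof}
Suppose that the top nonzero cohomology sheaf $\mathcal{H}^n(M)$ has $n>0$.
Then $i^*\mathcal{H}^n(M)=\mathcal{H}^n(Li^*M)=0$.
On the other hand, the support of $\mathcal{H}^n(M)$ is closed and stable under dilation, so it meets the zero section.
This is a contradiction.
\end{proof}

\begin{Proposition}\label{prop:vanishing}
Let $w\in W$ and let $\lambda$ be dominant.
\begin{enumerate}
\item We have $R^j\pr_{1*}\pr_2^*\cO(\lambda)=0$ for $j>0$.
\item The natural map $\mathsf{V}_\lambda\otimes\cO_{\tg}\to\pr_{1*}\pr_2^*\cO(\lambda)$ is surjective.
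\item We have $R^j\pr_{1*}(\omega_{X_w}\otimes\pr_2^*\cO(\lambda))=0$ for $j>0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By \eqref{eq:restrict}, Lemma~\ref{lem:stable} and Lemma~\ref{lem:K}, the complexes $Li^*F_w\cO(\lambda)$ and $Li^*F_w\cK_\lambda$ come from objects of $\cP$.
By Lemma~\ref{lem:Nakayama}, $F_w\cO(\lambda)$ and $F_w\cK_\lambda$ have no cohomology in positive degrees.
The first assertion is (1).
Pull back \eqref{eq:K} by $\pr_2$ and apply $\pr_{1*}$.
Since $\pr_{1*}\cO_{X_w}=\cO_{\tg}$ and $R^1\pr_{1*}\pr_2^*\cK_\lambda=0$, we get (2).

Exchanging the two flags, we have $F_{w^{-1}}=R\pr_{2*}L\pr_1^*$.
Its inverse is its right adjoint $R\pr_{1*}\pr_2^!$.
Since $X_w$ is Cohen--Macaulay of dimension $\dim\tg$ and $\omega_{\tg}$ is trivial,
\[
R\pr_{1*}(\omega_{X_w}\otimes\pr_2^*\cO(\lambda))\simeq F_{w^{-1}}^{-1}\cO(\lambda)\simeq F_{s_1}^{-1}\cdots F_{s_l}^{-1}\cO(\lambda)
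\]
for a reduced expression $w=s_1\cdots s_l$.
The weight $s_{j+1}\cdots s_l\lambda$ pairs non-negatively with the simple coroot of $s_j$.
So by Theorem~\ref{thm:exotic} (3), $Li^*$ sends this complex to the sheaf $\nabla^{w\lambda}$.
Lemma~\ref{lem:Nakayama} gives (3).
\end{proof}

We now pass to the parabolic subgroup $P$.
Let $\pi\colon\tg\times G/B\to\tg\times G/P$ be the projection.
It maps $X_w$ into $X_{P,w}$.
Both varieties are birational to $\tg$, so $X_w\to X_{P,w}$ is projective and birational.

\begin{Theorem}\label{thm:CM}
We have $R\pi_*\cO_{X_w}\simeq\cO_{X_{P,w}}$.
The variety $X_{P,w}$ is normal and Cohen--Macaulay, with dualizing sheaf $\pi_*\omega_{X_w}$.
\end{Theorem}
\begin{proof}
Let $a\colon\tg\times G/P\to\tg$ be the projection, so that $a\pi=\pr_1$ on $X_w$.
Take an ample line bundle $\cL$ on $G/P$.
Its pull-back to $G/B$ is $\cO(\lambda)$ with $\lambda$ dominant, and $H^0(G/P,\cL^m)=\mathsf{V}_{m\lambda}$.
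Let $\mathcal{F}$ be $\cO_{X_w}$ or $\omega_{X_w}$.
For $m\gg0$, Serre vanishing and the Leray spectral sequence give
\[
a_*(R^j\pi_*\mathcal{F}\otimes\cL^m)\simeq R^j\pr_{1*}(\mathcal{F}\otimes\pr_2^*\cO(m\lambda)).
\]
For $j>0$ this is zero by Proposition~\ref{prop:vanishing} (1), (3).
Since $\cL$ is $a$-ample, $R^j\pi_*\mathcal{F}=0$ for $j>0$.

Let $\mathcal{Q}$ be the cokernel of $\cO_{\tg\times G/P}\to\pi_*\cO_{X_w}$.
For $m\gg0$, the sheaf $a_*(\mathcal{Q}\otimes\cL^m)$ is the cokernel of $\mathsf{V}_{m\lambda}\otimes\cO_{\tg}\to\pr_{1*}\pr_2^*\cO(m\lambda)$.
This is zero by Proposition~\ref{prop:vanishing} (2).
Hence $\mathcal{Q}=0$.
So $\pi_*\cO_{X_w}$ is the structure sheaf of the scheme-theoretic image of $X_w$, which is $X_{P,w}$.
This proves the first assertion.
Since $X_w$ is normal, so is $X_{P,w}$.

By Grothendieck duality and the first assertion, the dualizing complex of $X_{P,w}$ is $R\pi_*\omega_{X_w}[\dim\fg]$.
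We have seen that it is concentrated in one degree.
Therefore $X_{P,w}$ is Cohen--Macaulay.
\end{proof}

\section{Cartier divisors}\label{sec:Cartier}
From now on, fix $v\le w$ in $W/W_P$.
Put $\Omega=\bigcup_{v\le u\le w}C_u=B(S_w\cap U_v)$, an open subset of $S_w$.
Its $B$-stable prime divisors are the $S_u\cap\Omega$ for $u\in[v,w]$ with $\ell(u)=\ell(w)-1$.
A $B$-stable divisor which is Cartier at $u$ is Cartier along $C_u$.
If it is Cartier at $v$, then it is Cartier on $\Omega$.

Let $A$ be a $B$-stable divisor which is Cartier at $u$.
It has an equation on $S_w\cap U_u$ which is an $H$-eigenfunction, unique up to a scalar.
Let $\chi_A(u)$ be its weight, that is, the weight of the fiber of $\cO(-A)$ at $u$.
We extend this notation to $\Q$-Cartier $\Q$-divisors by linearity.

Suppose that $A$ is Cartier on $\Omega$.
Let $H_\alpha\subset H$ be the identity component of the kernel of $\alpha$.
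It acts trivially on the curve joining $u$ and $s_\alpha u$, so it acts by one character on all fibers of $\cO(-A)$ along this curve.
Hence $\chi_A\in\Gamma(v,w)$.
If $v\le u=s_\alpha w<w$, the equation of $A$ at $u$ restricts to a nonzero multiple of a power $t^d$ on $c_{u,\alpha}(t)$.
The coordinate $t$ has weight $\alpha$, and the complete curve meets the support of $A$ at most at $u$.
So
\begin{equation}\label{eq:degree}
\chi_A(s_\alpha w)=d_\alpha(A)\,\alpha,
\end{equation}
where $d_\alpha(A)=d$ is the degree of $A$ on the curve joining $s_\alpha w$ and $w$.
If $\ell(u)=\ell(w)-1$, then $S_w\cap B^-u=c_{u,\alpha}(k)$.
In this case \eqref{eq:slice} shows that $S_w$ is smooth along $C_u$ and that $d_\alpha(A)$ is the coefficient of $S_u$ in $A$.

\begin{Proposition}\label{prop:Cartier}
The space $\Gamma(v,w)$ is spanned by the $\chi_A$, where $A$ runs over the $B$-stable Cartier divisors on $\Omega$.
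\end{Proposition}
\begin{proof}
The equations of $\Gamma(v,w)$ are defined over $\Q$.
So let $\chi\in\Gamma(v,w)$ have rational values.
There is a unique $B$-stable $\Q$-divisor $A$ on $\Omega$ such that $\chi_A(u)=\chi(u)$ when $\ell(u)\ge\ell(w)-1$.
We prove by descending induction on $u\in[v,w]$ that $A$ is $\Q$-Cartier at $u$ and that $\chi_A(u)=\chi(u)$.

Let $\ell(u)\le\ell(w)-2$ and put $Z=S_w\cap B^-u$.
By \eqref{eq:slice}, $Z$ is a normal unirational variety of dimension at least two, and on $S_w\cap U_u$ the divisor $A$ is the pull-back of a divisor $A_Z$ on $Z$.
The set $Z'=Z\setminus\{u\}$ lies in the union of the $C_{u'}$ with $u<u'\le w$.
After multiplying $\chi$ by a positive integer, we may assume that $\chi$ has integral values and that $A$ is Cartier along these cells.
Let $\cL$ be the $H$-equivariant line bundle $\cO(-A_Z)|_{Z'}\otimes k_{-\chi(u)}$.

The cell $B^-u$ is isomorphic to an $H$-module whose weights are the $-\alpha$ with $\alpha>0$ and $u<s_\alpha u$.
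Take a cocharacter $\gamma$ which contracts it to $u$.
Then $\overline{Z}=Z'/\gamma(\mathbb{G}_m)$ is a normal unirational projective variety.
The stabilizers for $\gamma$ on $Z'$ have bounded finite order, so a power of $\cL$ descends to an $H$-equivariant line bundle $\overline{\cL}$ on $\overline{Z}$.
The group $\gamma(\mathbb{G}_m)$ acts trivially on $\overline{\cL}$.

No two weights of $B^-u$ are proportional.
Hence the $H$-fixed points of $\overline{Z}$ are the images of the curves $c_{u,\alpha}(k^\times)$ with $u<s_\alpha u\le w$.
On the fibers of $\cO(-A)$ along $c_{u,\alpha}(k^\times)\cup\{s_\alpha u\}$, the torus $H_\alpha$ acts by $\chi(s_\alpha u)$, by the inductive hypothesis.
This character agrees with $\chi(u)$ on $H_\alpha$.
Since $H=\gamma(\mathbb{G}_m)H_\alpha$, the torus $H$ acts trivially on the fiber of $\overline{\cL}$ at every fixed point.

It follows that $\overline{\cL}$ has degree zero on every $H$-stable irreducible curve.
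Indeed, the normalization of such a curve is $\mathbb{P}^1$ with a nontrivial action, and the degree is proportional to the difference of the weights at its two fixed points.
By the Borel fixed point theorem for the Chow variety, every curve is algebraically equivalent to a sum of $H$-stable curves.
So $\overline{\cL}$ is numerically trivial, and a power of it lies in $\mathrm{Pic}^0(\overline{Z})$ \cite[Theorem~9.6.3]{Kl}.
Since $\overline{Z}$ is normal, $H^1(\overline{Z},\cO)$ injects into the corresponding group for a resolution, which is zero by unirationality.
Hence a power of $\overline{\cL}$ is trivial.
Evaluating at a fixed point, we see that its generator is $H$-invariant.

Therefore, for some $m>0$, the divisor $mA_Z|_{Z'}$ is the divisor of a rational function of weight $m\chi(u)$.
Since $\dim Z\ge2$, the same function has divisor $mA_Z$ on $Z$.
This completes the induction.
\end{proof}

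\section{Tangent spaces}\label{sec:tangent}
Put $U=S_w\cap U_v$.
Let $J$ be the $\cO(U)$-module of morphisms $\sigma\colon U\to\fb^*$ such that $\sigma(y)$ vanishes on $\fb_y$ for all $y\in U\cap C_w$.
The ideal of $Y_w\cap(\fb\times U)$ in $\cO(\fb\times U)$ is homogeneous with respect to the degree in $\psi$.
Its part of degree zero is $0$ and its part of degree one is $J$.
Hence
\begin{equation}\label{eq:tangent}
T_{(0,v)}Y_w=\fb'\oplus T_vS_w,\qquad\fb'=\bigcap_{\sigma\in J}\Ker\sigma(v).
\end{equation}
By Proposition~\ref{prop:path}, we have $(\fn\cap\fb_y)\times\{y\}\subset Y_w$ for all $y\in S_w$.
So
\begin{equation}\label{eq:nilpotent}
\langle\sigma(y),\fn\cap\fb_y\rangle=0\qquad(\sigma\in J,\ y\in U).
\end{equation}

\begin{Lemma}\label{lem:J}
We have $\{\sigma(v)|_\fh\mid\sigma\in J\}=E(v,w)$.
\end{Lemma}
\begin{proof}
Let $A$ be a $B$-stable Cartier divisor on $\Omega$ and $f$ its equation on $U$.
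An element $\xi\in\fb$ acts on $\cO_{S_w}$ by a derivation which preserves the ideal of each component of $A$.
So $(\xi f)/f$ is regular in codimension one on $U$, hence regular by normality.
Define $\sigma$ by $\langle\sigma,\xi\rangle=(\xi f)/f$.
If $y\in U\cap C_w$ and $\xi\in\fb_y$, then $f$ is a unit at $y$ and the vector field $\xi$ vanishes at $y$.
Thus $\sigma\in J$, and $\sigma(v)|_\fh=\chi_A(v)$.
By Proposition~\ref{prop:Cartier}, the left hand side contains $E(v,w)$.

Conversely, take $\sigma\in J$.
The components of $\sigma$ of nonzero $H$-weight do not contribute to $\sigma(v)|_\fh$, so we may assume that $\sigma$ is $H$-equivariant.
Let $u\in[v,w]$.
By \eqref{eq:nilpotent}, there is an $H$-invariant morphism $\theta_u\colon U\cap C_u\to\fh^*$ such that
\[
\langle\sigma(y),\psi\rangle=\langle\theta_u(y),\kappa(\psi)\rangle\qquad(y\in U\cap C_u,\ \psi\in\fb_y).
\]

We prove that $\theta_u$ extends to $U\cap S_u$.
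A prime divisor in the complement of $U\cap C_u$ is $U\cap S_{u'}$, where $u'=s_\alpha u$ with $\alpha>0$ and $\ell(u')=\ell(u)-1$.
Take any $b\in B$ with $bu'\in U$ and put $y(t)=b\,c_{u',\alpha}(t)$.
By \eqref{eq:sl2}, for $h\in\fh$ and general $t$ we have
\[
\langle\theta_u(y(t)),h\rangle=\langle\sigma(y(t)),\Ad(b)h\rangle-t^{-1}\alpha(h)\langle\sigma(y(t)),\Ad(b)e_\alpha\rangle.
\]
Since $\Ad(b)e_\alpha\in\fn\cap\fb_{y(0)}$, the last pairing vanishes at $t=0$ by \eqref{eq:nilpotent}.
So the left hand side is regular at $t=0$.
If $\langle\theta_u,h\rangle$ had a pole along $S_{u'}$, its inverse would be regular and zero at $bu'$ for general $b$, which is impossible.
Since $S_u$ is normal, $\theta_u$ extends.

The variety $U\cap S_u$ is contracted to $v$, so $\theta_u$ is a constant $\chi(u)\in\fh^*$.
Thus $\langle\sigma(y),\psi\rangle=\chi(u)(\psi)$ on $Y_u\cap(\fb\times U)$.
We have $\chi(w)=0$ and $\chi(v)=\sigma(v)|_\fh$.
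Let $u<s_\alpha u$ be elements of $[v,w]$ and take $y\in U\cap C_u$.
If $\psi\in\fb_y$ and $\alpha(\psi)=0$, then $(\psi,y)\in Y_u\cap Y_{s_\alpha u}$ by Proposition~\ref{prop:path}.
Hence $\chi(u)$ and $\chi(s_\alpha u)$ agree on $\Ker\alpha$.
Therefore $\chi\in\Gamma(v,w)$.
\end{proof}

\begin{Theorem}\label{thm:tangent}
Let $E(v,w)^\perp$ be the annihilator of $E(v,w)$ in $\fh$.
Then
\[
T_{(0,v)}Y_w=E(v,w)^\perp\oplus(\fn\cap\fb_v)\oplus T_vS_w.
\]
In particular, the formula in Theorem~\ref{thm:main} (2) holds.
The variety $Y_w$ is smooth at $(0,v)$ if and only if $S_w$ is smooth at $v$ and $\dim E(v,w)=\ell(w)-\ell(v)$.
\end{Theorem}
\begin{proof}
Trivialize the tangent bundle of $G/P$ on $U_v$.
The coordinates of the vector field $\psi$ at $y$ give elements of $J$, and this shows $\fb'\subset\fb_v=\fh\oplus(\fn\cap\fb_v)$.
By \eqref{eq:nilpotent}, we have $\fn\cap\fb_v\subset\fb'$.
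By Lemma~\ref{lem:J}, $\fb'\cap\fh=E(v,w)^\perp$.
So the first assertion follows from \eqref{eq:tangent}.
Since $\dim\fb_v=\dim Y_w-\ell(v)$, we get
\[
\dim T_{(0,v)}Y_w-\dim Y_w=\bigl(\dim T_vS_w-\ell(w)\bigr)+\bigl(\ell(w)-\ell(v)-\dim E(v,w)\bigr).
\]
The space $E(v,w)$ is contained in the span of the labels of any path from $v$ to $w$.
Hence both terms are non-negative.
\end{proof}

\begin{Remark}\label{rem:examples}
Let $P=B$.
The maps $u\mapsto u\lambda-w\lambda$ for $\lambda\in\fh^*$ show that $E(v,w)\supset\Imm(wv^{-1}-1)$.
For a good pair the opposite inclusion also holds, and we recover the formula of~\cite{Mow}.
Here are two pairs for $\GL_n$ which are not good.
We use one-line notation and the standard basis $\varepsilon_j$ of $\fh^*$.

Let $v=1324$ and $w=4231$.
Then $\Imm(wv^{-1}-1)$ is spanned by $\varepsilon_1-\varepsilon_4$ and $\varepsilon_2-\varepsilon_3$.
The Pl\"ucker coordinate $p_{34}$ vanishes on $S_w$, so $p_{14}p_{23}=p_{13}p_{24}$ there.
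Since $p_{13}\ne0$ on $U_v$ and $p_{24}\ne0$ on $C_w$, the function $p_{14}/p_{13}$ is a unit on $U_v\cap C_w$.
Its divisor gives $\varepsilon_3-\varepsilon_4\in E(v,w)$.
So $\dim E(v,w)=3$ and the bound of~\cite{BHS} is strict.

Let $v=124356$ and $w=653421$, so that $wv^{-1}=(16)(25)(34)$.
A path using only these three transpositions would have to change $43$ into $34$, so the pair is not good.
There is a path which first applies $(25)$ and then permutes the values $1,3,4,6$ along a path from $1324$ to $4231$.
There is another which first applies $(16)$ and then permutes the values $2,3,4,5$.
The spans of their labels intersect in $\Imm(wv^{-1}-1)$.
So $E(v,w)=\Imm(wv^{-1}-1)$ and the bound is attained.
\end{Remark}

\section{Gorenstein points}\label{sec:Gorenstein}
Put $I=\{\alpha\in I(w)\mid v\le s_\alpha w\}$.
The $H$-stable curves joining $w$ to another element of $[v,w]$ are indexed by $I$.
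Also, $D_{w,\alpha}$ meets $\fb\times\Omega$, or equivalently $\fb\times U$, if and only if $\alpha\in I$.

\begin{Lemma}\label{lem:pullback}
Let $A$ be a $B$-stable Cartier divisor on $\Omega$.
Its pull-back to $Y_w\cap(\fb\times\Omega)$ is $\sum_{\alpha\in I}d_\alpha(A)D_{w,\alpha}$.
\end{Lemma}
\begin{proof}
The pull-back $A'$ is supported outside $V_w$.
Let $m$ be the coefficient of $D_{w,\alpha}$ in $A'$.
By Lemma~\ref{lem:boundary} (4), the support of the $B$-stable Cartier divisor $A'-m\,\mathrm{div}(\alpha)$ does not contain $D_{w,\alpha}$.
By Lemma~\ref{lem:boundary} (2), it misses some point $(h+e_\alpha,s_\alpha w)$.
Restrict to the curve \eqref{eq:curve} through this point.
There $A'$ has order $d_\alpha(A)$ at $t=0$, and $\alpha$ has order one.
Hence $m=d_\alpha(A)$.
\end{proof}

\begin{Theorem}\label{thm:Gorenstein}
The variety $Y_w$ is Gorenstein at $(0,v)$ if and only if $\partial S_w$ is Cartier at $v$ and $d_\alpha(\partial S_w)=1$ for all $\alpha\in I$.
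\end{Theorem}
\begin{proof}
By Theorem~\ref{thm:CM} and Lemma~\ref{lem:boundary} (4), $Y_w$ is Gorenstein at $(0,v)$ if and only if $D=\sum_{\alpha\in I}D_{w,\alpha}$ is Cartier there.
If the condition holds, then $D$ is the pull-back of $\partial S_w$ by Lemma~\ref{lem:pullback}, so it is Cartier.

Conversely, assume that $D$ is Cartier at $(0,v)$.
Let $\mathbb{G}_m$ act by dilation on $\fb$.
A cocharacter of $H\times\mathbb{G}_m$ contracts the affine variety $Y_w\cap(\fb\times U)$ to $(0,v)$.
So $D$ has an equation on this variety.
The equation is a unit on $V_w\cap(\fb\times U)$, which is a vector bundle over $U\cap C_w$.
Hence it is the pull-back of a unit $f$ on $U\cap C_w$.
The divisor of $f$ on $U$ is the restriction of a $B$-stable divisor $A$ on $\Omega$, which is Cartier.
By Lemma~\ref{lem:pullback}, $d_\alpha(A)=1$ for all $\alpha\in I$.
Taking those $\alpha$ with $\ell(s_\alpha w)=\ell(w)-1$, we get $A=\partial S_w\cap\Omega$.
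\end{proof}

For $P=B$ the condition can be made more explicit.

\begin{Proposition}\label{prop:explicit}
Assume that $P=B$.
\begin{enumerate}
\item Let $G$ be simply laced. Then $Y_w$ is Gorenstein at $(0,v)$ if and only if $S_w$ is Gorenstein at $v$ and $\ell(s_\alpha w)=\ell(w)-1$ for all $\alpha\in I$.
\item For any $G$, the variety $Y_{w_0}$ is Gorenstein at $(0,v)$ if and only if it is smooth there, if and only if $w_0v$ is a product of distinct simple reflections.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\rho$ be the sum of the fundamental weights.
The dualizing sheaf of $S_w$ is $\cO(-\partial S_w)\otimes\cO(-\rho)$ \cite[Theorem~4.2]{Ram}.
So $\partial S_w$ is Cartier at $v$ if and only if $S_w$ is Gorenstein at $v$.

(1) The condition is sufficient, since $d_\alpha(\partial S_w)=1$ when $\ell(s_\alpha w)=\ell(w)-1$.
For the converse, assume that $\partial S_w$ is Cartier at $v$ and that $\ell(w)-\ell(s_\alpha w)>1$ for some $\alpha\in I$.
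Let $\Pi$ run over the planes spanned by $\alpha$ and another root.
The set $I(w)\cap\Pi$ is the inversion set of an element $w_\Pi$ of the Weyl group $W_\Pi$ of the roots in $\Pi$, and $I(s_\alpha w)\cap\Pi$ is that of $s_\alpha w_\Pi$.
With the length function $\ell_\Pi$ of $W_\Pi$, we have
\[
\ell(w)-\ell(s_\alpha w)-1=\sum_\Pi\bigl(\ell_\Pi(w_\Pi)-\ell_\Pi(s_\alpha w_\Pi)-1\bigr).
\]
So some term is positive.
For this term, $\Pi$ has type $A_2$, $w_\Pi$ is the longest element, and $\alpha=\beta+\beta'$ for the other two positive roots in $\Pi$.
Then $W_\Pi w\subset[s_\alpha w,w]$, and in particular $\beta,\beta'\in I$.
The orbit of $w$ under the subgroup generated by the root groups of $\Pi$ is a flag variety of $\mathrm{SL}_3$ contained in $\Omega$.
The degrees of a line bundle on its three $H$-stable curves through $w$ satisfy $d_\alpha=d_\beta+d_{\beta'}$.
So they are not all equal to one, and $Y_w$ is not Gorenstein at $(0,v)$.

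(2) If $w_0v$ is a product of distinct simple reflections, then
\[
\dim E(v,w_0)\ge\dim\Imm(w_0v^{-1}-1)=\ell(w_0)-\ell(v).
\]
So $Y_{w_0}$ is smooth at $(0,v)$ by Theorem~\ref{thm:tangent}, and hence Gorenstein.
Otherwise a letter $s$ is repeated in a reduced expression of $w_0v$.
Between two consecutive occurrences of $s$ there is a letter $s'$ which does not commute with $s$.
Then $s_\beta=ss's\le w_0v$ for a positive root $\beta$ which is not simple.
So $v\le w_0s_\beta$.
The degree of $\cO(\partial S_{w_0})=\cO(\rho)$ on the curve joining $w_0s_\beta$ and $w_0$ is $\langle\rho,\beta^\vee\rangle\ge2$.
By Theorem~\ref{thm:Gorenstein}, $Y_{w_0}$ is not Gorenstein at $(0,v)$.
\end{proof}

\section{The trianguline variety}\label{sec:tri}
Let $K$ be a finite extension of $\Q_p$.
Let $L$ be a finite extension of $\Q_p$ with residue field $k_L$ such that the set $\Sigma$ of embeddings $K\to L$ has $[K:\Q_p]$ elements.
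Fix a continuous representation $\overline{r}\colon\mathrm{Gal}(\overline{K}/K)\to\GL_n(k_L)$, and let $\Xtri$ be the trianguline variety as in~\cite{BHS,Wu}.
It is an equidimensional rigid analytic space.
Its points are pairs $x=(r,\delta)$, where $r$ is a lift of $\overline{r}$ and $\delta=(\delta_1,\dots,\delta_n)$ is a character of $(K^\times)^n$.
Enlarging $L$, we assume that $x$ is an $L$-point.

The character $\delta$ is \emph{locally algebraic} if all its weights $\mathrm{wt}_\tau(\delta_j)$, $\tau\in\Sigma$, are integers.
The weights are \emph{regular} if they are distinct for each $\tau$.
The character is \emph{generic} if, for $j\ne j'$, neither $\delta_j^{-1}\delta_{j'}$ nor $\delta_j^{-1}\delta_{j'}|N_{K/\Q_p}|_p$ is of the form $z\mapsto\prod_\tau\tau(z)^{m_\tau}$ with integers $m_\tau$.

Assume that $\delta$ is generic and locally algebraic, and put $G=\prod_{\tau\in\Sigma}\GL_{n/L}$.
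Then $r$ is almost de Rham.
The module $D_{\mathrm{pdR}}(r)$ carries a nilpotent operator $\psi$, a complete flag coming from the triangulation, and the Hodge filtration.
After a choice of basis, they define a point $x_{\mathrm{pdR}}\in X_P(L)$, where $P$ is the type of the Hodge filtration.
We have $P=B$ if and only if the weights are regular, and $\psi=0$ if and only if $r$ is de Rham.
Let $v\in W/W_P$ be the relative position of the two flags.
Let $w\in W/W_P$ be the class of an element $(w_\tau)$ such that
\[
\mathrm{wt}_\tau(\delta_{w_\tau(1)})\le\dots\le\mathrm{wt}_\tau(\delta_{w_\tau(n)})\qquad(\tau\in\Sigma).
\]
The following is the local model theorem, due to~\cite{BHS} for regular weights and to \cite[Theorem~1.4]{Wu} in general.

\begin{Theorem}\label{thm:local model}
The point $x_{\mathrm{pdR}}$ lies in $X_{P,w}$.
There is a complete noetherian local $L$-algebra which is formally smooth over both $\widehat{\cO}_{\Xtri,x}$ and $\widehat{\cO}_{X_{P,w},x_{\mathrm{pdR}}}$.
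\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main tri}]
Consider normality, the Cohen--Macaulay property, the Gorenstein property, and the difference between the embedding dimension and the dimension.
They are unchanged by completing an excellent local ring and by adjoining formal variables.
By Theorem~\ref{thm:local model}, they are the same for $\Xtri$ at $x$ and for $X_{P,w}$ at $x_{\mathrm{pdR}}$.
Since $L$ has characteristic zero, the formation of $X_{P,w}$ commutes with extension of scalars to $\overline{L}$, and they can be read off after this extension.
Now (1) follows from Theorem~\ref{thm:CM}.
If $r$ is de Rham, then $x_{\mathrm{pdR}}$ is $G$-conjugate to $(0,B,v)$.
So (2) follows from Theorem~\ref{thm:tangent} and Theorem~\ref{thm:Gorenstein}, and (3) follows from Proposition~\ref{prop:explicit} (2).
\end{proof}

\end{document}
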